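\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ka}{\kappa}
\begin{document}

\title{Complete integrability of KdV for almost periodic data\\
{\large -Approximation in mean by finite-gap solutions-}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite-gap potentials are dense among periodic potentials, and the periodic spectrum is a complete set of integrals of the KdV equation. This paper proves almost periodic versions of both facts in the topology of mean convergence. Every almost periodic function is a limit in mean of finite-gap potentials with frequencies in the same module. Two smooth almost periodic potentials have the same integrated density of states if and only if there are finite-gap solutions passing arbitrarily close to both. Hence every conserved quantity continuous in this topology is a function of the density of states. No smallness, arithmetic or spectral condition is assumed.
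\end{abstract}

\section{Introduction}

For periodic data the phase portrait of the KdV equation
\begin{equation*}
\partial_tq=6q\partial_xq-\partial_x^3q
\end{equation*}
is well understood. The spectrum of $L_q=-\partial_x^2+q$ determines an invariant torus \cite{mt}. The finite dimensional tori carry the finite-gap solutions, whose tau-functions are theta functions \cite{no,im,dmn}. These tori are dense \cite{mo}, which answered a question of Novikov. Most finite-gap potentials, however, are only quasi-periodic, so their natural phase space is that of almost periodic functions. On this space Johnson--Moser \cite{jm} showed that the integrated density of states supplies commuting integrals. Two questions arise: are the finite-gap potentials dense, and are these integrals complete?

Kotani \cite{k1} asked how far the method of tau-functions reaches toward almost periodic data. He also pointed out that the Hamiltonian approach is obstructed, because the level sets of the integrals lack compactness and connectedness. Global solutions are now known to exist for smooth bounded data \cite{k2,zh}, but this does not answer the two questions. Finite-gap approximations and invariant tori have been obtained under conditions on the spectrum \cite{le,sy}, and for small analytic potentials with Diophantine frequencies \cite{dgl,bdgl}. All these potentials are reflectionless. In general the Lyapunov exponent can be positive on the spectrum \cite{ss}, and almost periodicity can be lost under the flow \cite{ckv}. The purpose of this paper is to answer both questions affirmatively, in the topology of mean convergence, with no such restriction.

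Fix a dense subgroup $\M$ of $\R$; the other subgroups correspond to the periodic case. Let $\A(\M)$ be the space of real Bohr almost periodic functions with all derivatives bounded whose Fourier series contain only $e^{2\pi i\nu x}$, $\nu\in\M$. The \emph{mean topology} is given by the norms
\begin{equation*}
\|f\|_m=\Big(\lim_{X\to\infty}\frac1X\int_0^X\sum_{j=0}^m|f^{(j)}(x)|^mdx\Big)^{1/m},\qquad m=2,3,\dots
\end{equation*}
The classical integrals, which are mean values of differential polynomials, are continuous in this topology. A real potential is \emph{finite-gap} if its spectrum consists of finitely many intervals of positive length and it is reflectionless there. The first theorem is

\begin{theorem}\label{t1}
The finite-gap potentials belonging to $\A(\M)$ are dense in $\A(\M)$ in the mean topology.
\end{theorem}

They are therefore dense in the Besicovitch spaces $B^p$ with module $\M$, $p<\infty$. For instance, let $\alpha\in\R^d$ be rationally independent, $d\ge2$. Then the real analytic $V$ on $\T^d=\R^d/\Z^d$ for which $V(\theta+\alpha x)$ is finite-gap for every $\theta$ are dense in $L^p(\T^d)$.

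The \emph{integrated density of states} is the continuous function
\begin{equation*}
\N_q(\lambda)=\lim_{X\to\infty}X^{-1}\#\{\text{Dirichlet eigenvalues}\le\lambda\text{ of }L_q\text{ on }[0,X]\}
\end{equation*}
(see \cite{jm}). The main theorem identifies its level sets dynamically.

\begin{theorem}\label{t2}
For $q_1,\dots,q_J\in\A(\M)$ the following are equivalent.\newline
(i) \ $\N_{q_1}=\dots=\N_{q_J}$.\newline
(ii) For any $m$ and $\varepsilon>0$ there are a finite-gap solution $p(t)\in\A(\M)$ of the KdV equation and times $t_1<\dots<t_J$ such that $\|p(t_i)-q_i\|_m<\varepsilon$ for all $i$.
\end{theorem}

By a \emph{smooth solution} we mean a solution which is a $C^1$ curve in $\A(\M)$ for the topology of uniform convergence of all derivatives. The completeness of the integrals of Johnson--Moser reads as follows.

\begin{theorem}\label{t3}
Let $F:\A(\M)\to\R$ be continuous in the mean topology. Then $F$ is constant along all smooth solutions of the KdV equation if and only if $F(q)$ depends only on $\N_q$.
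\end{theorem}

\begin{corollary}\label{c1}
Every smooth solution is a limit in mean square of finite-gap solutions in $\A(\M)$, uniformly on compact time intervals.
\end{corollary}

\begin{remark}
Our approximants are large on a set of small density, and we do not decide whether Theorem \ref{t1} holds in the uniform norm. Theorem \ref{t2} concerns orbits starting near $q_1$, not the orbit of $q_1$ itself. It is analogous to McKean's conjecture \cite{mc} that spectral classes coincide with classes generated by Darboux transformations, but here only the KdV flow is used, and closeness is measured over the whole line.
\end{remark}

The outline of the proof is as follows. A long piece of $q$ is approximated by a multi-soliton plus a constant (\S3). If the densities of states agree, the multi-solitons for $q_1,\dots,q_J$ can be given exactly the same eigenvalues (\S4). By almost periodicity, $q$ is close in mean to a sequence of copies of one long piece, but the copies are not equally spaced. A theta function with very thin bands produces equally spaced copies. We add a sparse train of small solitons whose accumulated phase shifts move each copy to its correct place (\S5, \S6).

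Several ideas are borrowed. The treatment of a tau-function as a sum of positive weights goes back to \cite{ll}, and the thin band limit to \cite{ve,el}. The repetition of one block is the rank one property of rotations \cite{dj}, and the averaging in \S4 is modeled on \cite{we}.

Throughout the paper $c$, $C$ denote positive constants, and $v(j)$ is the exponent of $2$ in a non-zero integer $j$. Note that $\sum_{j=1}^dv(j)\le d$.

\section{Multi-solitons}

For distinct $\ka,\ka'>0$ call $|\log\ka-\log\ka'|$ their \emph{logarithmic distance}, and set
\begin{equation*}
G(\ka,\ka')=2\log\Big|\frac{\ka+\ka'}{\ka-\ka'}\Big|=2\log\coth\frac{|\log\ka-\log\ka'|}{2}.
\end{equation*}
For a finite set $K\subset(0,\infty)$ let $G(\ka,K)$ be the sum and $Y(\ka,K)$ the maximum of $G(\ka,\ka')$ over $\ka'\in K\setminus\{\ka\}$. Both are $0$ if this set is empty. The \emph{multi-soliton} with \emph{levels} $\ka\in K$ and \emph{positions} $x_\ka\in\R$ is $u=-2(\log\tau)''$, where
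\begin{equation}
\tau(x)=\sum_{s\in\{0,1\}^K}\exp\Big(\sum_\ka2\ka s_\ka(x-x_\ka)-\sum_{\ka<\ka'}G(\ka,\ka')s_\ka s_{\ka'}\Big).\label{tau}
\end{equation}
We also refer to $\tau$ as the multi-soliton, and we allow $K=\emptyset$. The potential $u$ is reflectionless with eigenvalues $-\ka^2$, and its normalized eigenfunctions are asymptotic to $\sqrt{2\ka}e^{\ka(x-x_\ka)}$ at $-\infty$ (see \cite{ma}).

By Cauchy's determinant formula $\tau=\det(I+C(x))$, where $C(x)$ is the Gram matrix of these exponentials in $L^2(-\infty,x)$. Let $P_x$ be the probability on $\{0,1\}^K$ proportional to the terms of (\ref{tau}). Since $C(x)$ increases,
\begin{equation}
P_x(s_\ka=0)=\big((I+C(x))^{-1}\big)_{\ka\ka}\ \text{ decreases in }x.\label{mono}
\end{equation}

Two standard estimates will be used repeatedly. If $u$ is reflectionless on $(0,\infty)$ and $\mathrm{sp}\,L_u\subset[-R^2,\infty)$, then Lundina's theorem \cite{lu} (see also \cite{k1}) gives
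\begin{equation}
|u^{(j)}|\le C_jR^{j+2}.\label{lun}
\end{equation}
On an interval of length at least $1$, for $R\ge1\ge\eta$, the Landau--Kolmogorov inequality gives
\begin{equation}
|F|\le\eta,\quad F^{(2j)}=O(R^{2j})\quad\Longrightarrow\quad F^{(j)}=O(\eta^{1/2}R^j).\label{lk}
\end{equation}
Thus it suffices to compare logarithms of tau-functions modulo affine functions.

Set $x_\ka^*=x_\ka+G(\ka,K)/2\ka$. We say that $\tau$ is \emph{confined} in $[x_-,x_+]$ if $x_-\le x_\ka$ and $x_\ka^*\le x_+$ for all $\ka\in K$.

\begin{lemma}\label{l1}
If $\tau$ is confined in an interval of length $X$ and $\#K\le n$, $n\ge1$, then for positive $\ka\notin K$
\begin{equation*}
G(\ka,K)\le2\ka X+Y(\ka,K)+2\log5n.
\end{equation*}
\end{lemma}

\begin{proof}
Set $\Pi(z)=e^{-zX}\prod_{\ka'\in K}(z+\ka')/(z-\ka')$. Its residue $\rho_{\ka'}$ at $\ka'$ has modulus $2\ka'\exp\ka'(x^*_{\ka'}-x_{\ka'}-X)\le2\ka'$. The function $\Pi(z)-\sum\rho_{\ka'}/(z-\ka')$ is bounded and holomorphic on $\mathrm{Re}\,z>0$, and has modulus at most $1+2n$ on $i\R$. Hence
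\begin{equation*}
e^{G(\ka,K)/2-\ka X}=|\Pi(\ka)|\le1+2n+\sum_{\ka'}\frac{2\ka'}{|\ka-\ka'|}\le5ne^{Y(\ka,K)/2}.
\end{equation*}
\end{proof}

A \emph{chain} with margin $S$ consists of points $\xi_0<\dots<\xi_M$ and multi-solitons $\tau_0,\dots,\tau_{M-1}$, called \emph{blocks}. The block $\tau_i$ is confined in $[\xi_i+S,\xi_{i+1}-S]$. The level sets $K_i\subset[\ka_0,\infty)$ are disjoint, $\#K_i\le n$, and for some $H$\medskip\newline
(C.1) \ $\sum_{0<|i'-i|\le d}Y(\ka,K_{i'})\le dH$ \ for all $i$, $\ka\in K_i$, $d\ge1$,\smallskip\newline
(C.2) \ $\ka_0S\ge10(H+\log5n)$.\medskip\newline
The \emph{join} of the chain is the multi-soliton with level set $\bigcup K_i$ and positions
\begin{equation*}
x_\ka-\frac1{2\ka}\sum_{i'<i}G(\ka,K_{i'}),\qquad\ka\in K_i.
\end{equation*}
Here and below $x_\ka$, $x_\ka^*$ refer to the block $\tau_i$. Fix one of the points $\xi_j$. For $\ka\in K_i$ define a distance and an energy by
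\begin{equation}
\left\{
\begin{array}{lll}
d_\ka=i-j+1,&E_\ka=2\ka(x_\ka-\xi_j)-\sum_{j\le i'<i}G(\ka,K_{i'})&\text{if }i\ge j,\smallskip\\
d_\ka=j-i,&E_\ka=2\ka(\xi_j-x^*_\ka)-\sum_{i<i'<j}G(\ka,K_{i'})&\text{if }i<j.
\end{array}\right.\label{en}
\end{equation}
Lemma \ref{l1} and (C.1), (C.2) give
\begin{equation}
E_\ka\ge2\ka S+(d_\ka-1)(4\ka S-H-2\log5n)\ge2\ka Sd_\ka.\label{enb}
\end{equation}

\begin{lemma}\label{l2}
The join $\tau$ is confined in $[\xi_0+S,\xi_M-S]$. On $[\xi_i,\xi_{i+1}]$ the function $\log\tau-\log\tau_i$ differs from an affine function by at most $e^{-\ka_0S/2}$.
\end{lemma}

\begin{proof}
The confinement is (\ref{enb}) for $j=0$ and $j=M$.

Let $s^j$ be the configuration equal to $1$ on the blocks $i<j$ and to $0$ on the others. Any configuration is $s^j+e$, with $e_\ka\in\{0,-1\}$ for $i<j$ and $e_\ka\in\{0,1\}$ for $i\ge j$. Let $D$ be the support of $e$, and set $z_\ka=e_\ka\ka$. At $x=\xi_j$ the ratio of the terms of $s^j+e$ and $s^j$ is
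\begin{equation}
\exp\Big(-\sum_{D}E_\ka-\sum_{\ka<\ka'}G(\ka,\ka')e_\ka e_{\ka'}\Big)
=e^{-\sum_DE_\ka}\Big|\det\Big(\frac{2\sqrt{\ka\ka'}}{z_\ka+z_{\ka'}}\Big)_{\ka,\ka'\in D}\Big|.\label{rat}
\end{equation}
An entry has modulus at most $1$ if $e_\ka=e_{\ka'}$. Otherwise (C.1) bounds it by $e^{G(\ka,\ka')/2}\le e^{H(d_\ka+d_{\ka'})/2}$. Ordering $D$ by $d_\ka$ shows $(\#D)!\le\prod_D2nd_\ka\le\prod_D(2n)^{d_\ka}$. Expanding the determinant, we see that (\ref{rat}) is at most $\prod_De^{-\ka_0Sd_\ka}$. Since $\sum_\ka e^{-\ka_0Sd_\ka}\le3ne^{-\ka_0S}$, it follows that
\begin{equation*}
\sum_\ka P_{\xi_j}(s_\ka\ne s^j_\ka)\le4ne^{-\ka_0S}.
\end{equation*}
Use this for $j=i$ and $j=i+1$, together with (\ref{mono}). For $x\in[\xi_i,\xi_{i+1}]$ the event that $s=1$ on all earlier blocks and $s=0$ on all later blocks then has $P_x$-probability at least $1-8ne^{-\ka_0S}$. The terms belonging to this event sum to $\tau_i$ times the exponential of an affine function, so (C.2) completes the proof.
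\end{proof}

\section{Approximation on a long interval}

In this section we replace a long potential well by a multi-soliton. The scattering theory used here can be found in \cite{ma}.

Let $f\in C_0^\infty(\R)$ be real, with left reflection coefficient $\mathsf R$ and transmission coefficient $\mathsf T$. Let $\psi(x,k)$ be the solution of $L_f\psi=k^2\psi$ equal to $e^{-ikx}$ to the left of the support. In that region the normalized eigenfunctions have the form $\sqrt{2\ka}e^{\ka(x-x_\ka)}$. Denote by $u_f$ the multi-soliton with these levels and positions.

\begin{lemma}\label{l3}
For every $x$
\begin{equation*}
\Big|\int_{-\infty}^x(f-u_f)\,dy\Big|\le\frac2\pi\int_\R|\mathsf R(k)||\psi(x,k)|^2dk.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\psi(x,k)=\int e^{-iky}\beta(dy)$ with $\beta=\delta_x+A(y)1_{y<x}dy$. Then $2A(x)=\int_{-\infty}^xf$, and the Marchenko equation is
\begin{equation*}
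A(y)+\int(\Omega_0+\Omega_1)(y+z)\beta(dz)=0,\qquad y\le x.
\end{equation*}
Here $\Omega_0(y)=\sum2\ka e^{\ka(y-2x_\ka)}$ and $\Omega_1(y)=(2\pi)^{-1}\int\mathsf Re^{-iky}dk$. The objects $\psi_0$, $\beta_0$, $A_0$ for $u_f$ satisfy the same equation without $\Omega_1$. Integrate the first equation against $\beta_0$ and the second against $\beta$, and subtract. This gives
\begin{equation}
A(x)-A_0(x)=-\frac1{2\pi}\int\mathsf R\psi\psi_0\,dk.\label{sym}
\end{equation}
The difference of the two equations is $(I+\Omega_0)(A-A_0)=-(2\pi)^{-1}\int\mathsf R\psi e^{-iky}dk$ in $L^2(-\infty,x)$. The operator with kernel $\Omega_0(y+z)$ is non-negative, so Plancherel's theorem gives $\|\psi-\psi_0\|_{L^2(dk)}\le\|\mathsf R\psi\|_{L^2(dk)}$. Insert this in (\ref{sym}) and use $|\mathsf R|\le1$.
\end{proof}

Fix $m\ge2$. For a large parameter $\ell$ define $r$, $a$, $\ka_0$ by
\begin{equation}
r^{m(m+2)}=\ell^{10^{-5}},\qquad a=\ell^{0.001},\qquad\ka_0=\ell^{-0.6}.\label{par}
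\end{equation}
Let $\zeta$ be smooth and non-decreasing, $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and set $\chi(x)=\zeta(x)\zeta(\ell-x)$. For $V$ in a fixed bounded subset of $C_b^\infty(\R)$ and $\ell'\in[\ell,\ell+\pi/r]$ define the \emph{well}
\begin{equation}
f(x)=-r^2\zeta\Big(1+\frac xa\Big)\zeta\Big(1+\frac{\ell'-x}a\Big)+\chi(x)V(x).\label{well}
\end{equation}
It has $O(\ell r)$ levels, all less than $2r$. Call it \emph{admissible} if all its levels are at least $\ka_0$.

\begin{lemma}\label{l4}
The following hold uniformly in $V$, $\ell'$ as $\ell\to\infty$.\newline
(i) \ \ $\|u_f+r^2-V\|_{C^m[1,\ell-1]}\to0$.\newline
(ii) \ For each $V$, the proportion of $\ell'$ for which $f$ is not admissible is at most $\ell^{-0.1}$.\newline
(iii) If $f$ is admissible, $u_f$ is confined in $[-\ell^{0.7},\ell+\ell^{0.7}]$.
\end{lemma}

\begin{proof}
For real $k$ set $\omega=\sqrt{k^2-f}$ and $\Omega=\sqrt{k^2+r^2}$. Suppose $\mathrm{Im}\,\mu>0$ and $\mu'+\mu^2+\omega^2=e$. For a real solution of $y''+\omega^2y=0$, differentiation shows that
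\begin{equation*}
Q=|y'-\mu y|^2/\mathrm{Im}\,\mu\quad\text{satisfies}\quad|Q'|\le3|e|Q/\mathrm{Im}\,\mu.
\end{equation*}
On $[0,\ell']$ take for $\mu$ a truncation of the formal solution $i\Omega+\sum_{j\ge1}\mu_j\Omega^{-j}$, whose coefficients are differential polynomials in $\chi V$. Since $\Omega\ge r$, a fixed number of terms gives $\int|e|/\mathrm{Im}\,\mu=O(\ell^{-1}\Omega^{-2})$. On the two slopes take $\mu=i\omega-\omega'/2\omega$, which gives $\int|e|/\omega=O(r^4a^{-1}(|k|^{-3}+|k|^{-5}))$.

These choices agree at $0$ and $\ell'$, and $Q=|k|y^2+y'^2/|k|$ at both ends of the support. The largest ratio of these two end values is $(1+|\mathsf R|)/(1-|\mathsf R|)$. Hence $|\mathsf R|$ is bounded by a constant times the sum of the two errors, as well as by $1$. Therefore
\begin{equation}
\int|\mathsf R|\,dk\le C(r^4/a)^{1/5}+C\ell^{-1}\le C\ell^{-10^{-4}}.\label{R}
\end{equation}
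On the left slope $\omega$ increases, so $|y|^2+|y'|^2/\omega^2$ decreases. Together with the bound on $Q$ this gives $|\psi|+|\psi'|/\Omega\le C$ on $[0,\ell']$. Now (i) follows from Lemma \ref{l3}, (\ref{R}), (\ref{lun}), and (\ref{lk}) applied to $r^{-1}\int_{-\infty}^x(f-u_f)$. The right Jost solution obeys the same bound, so the Wronskian gives
\begin{equation}
|\mathsf T(k)|\ge c|k|/|k+ir|.\label{T}
\end{equation}

To prove (ii) take $k=0$ and a solution with data $O(1)$ at $-a$. It has $y=O(a)$, $y'=O(1)$ as long as $\omega\le1/a$. By the same monotonicity it has $y=O(a)$, $y'=O(ar)$ from there to $\ell'$. The same holds from the right end. Thus the transfer matrices between any two points of the support are $O((ar)^4)$, hence at most $\ell^{0.005}$.

Let $W(\ka)$ be the transfer matrix across the support at energy $-\ka^2$. For $\ka\le\ka_0$, variation of constants gives $W(\ka)-W(0)=O(\ell^{1.01}\ka_0^2)=O(\ell^{-0.19})$. A level satisfies
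\begin{equation*}
W_{21}+\ka(W_{11}+W_{22})+\ka^2W_{12}=0,
\end{equation*}
so a level below $\ka_0$ forces $W_{21}(0)=O(\ell^{-0.19})$. Since $f=-r^2$ on $[\ell,\ell']$, we have $W_{21}(0)=\rho\cos(r\ell'+\varphi)$, where $\rho$, $\varphi$ do not depend on $\ell'$ and $\rho\ge r^{-1}\ell^{-0.01}$. This proves (ii).

To the right of the support write the modulus of the normalized eigenfunction as $\sqrt{2\ka}e^{-\ka(x-y_\ka)}$. The normalization gives $x_\ka\ge-a$ and $y_\ka\le\ell'+a$. The modulus of the residue of $\mathsf T$ at $i\ka$ is the product $2\ka e^{\ka(y_\ka-x_\ka)}$ of the two norming constants. Moreover $\mathsf T(k)=\mathsf T_0(k)\prod(k+i\ka')/(k-i\ka')$ with $\mathsf T_0$ outer. Comparing residues and using (\ref{T}), we obtain
\begin{equation*}
x_\ka^*=y_\ka-\ka^{-1}\log|\mathsf T_0(i\ka)|\le\ell'+a+C\ka_0^{-1}\log\ell,
\end{equation*}
which shows (iii).
\end{proof}

\section{Multi-solitons with common levels}

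\begin{proposition}\label{p1}
Suppose $q_1,\dots,q_J\in\A(\M)$ have the same integrated density of states $\N$. For any $m$ and $\varepsilon\in(0,1)$ there are $r\ge1$, $\ka_0>0$ and $C_0$ with the following property. For arbitrarily large $X$ there are multi-solitons $u_1,\dots,u_J$, confined in $[0,X]$, with one level set $K\subset[\ka_0,3r]$, $\#K\le C_0X$, such that
\begin{equation}
\frac1X\int_0^X\sum_{j=0}^m\big|(u_i+r^2-q_i)^{(j)}\big|^mdx\le\varepsilon^m.\label{app}
\end{equation}
\end{proposition}

\begin{proof}
We use (\ref{par}), and set $S=\ell^{0.9}$, $T=\ell+4S$. First $\ell$ is taken large, and then an integer $M\to\infty$. The constants $C$ depend on neither.

Fix a smooth probability density $\phi$ supported in $[-\varepsilon/2,\varepsilon/2]$. For each $q=q_i$ and $0\le j<M$ choose independently $c_j$ with density $\phi$, $\ell'_j$ uniform in $[\ell,\ell+\pi/r]$, and $t_j$ uniform in $[0,\ell^{-3}]$. Let $f_j$ be the well with $\ell'=\ell'_j$ and $V=q(jT+2S+\cdot)+c_j$.

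If $f_j$ is admissible, define a block $\tau_j$ by multiplying the levels of $u_{f_j}$ by $e^{t_j}$ and adding $jT+2S$ to its positions. Otherwise let $\tau_j$ be empty. Denote its level set by $K_j$. The multiplication leaves $G$ unchanged and does not increase $x_\ka^*$. By (\ref{tau}) it changes $\log\tau_j$ by $O(r^2/\ell)$ on the \emph{cell} $[jT,(j+1)T]$.\smallskip

\emph{Step 1. The distribution of levels.} Let $\rho_j$ be the expectation of $\sum_{\ka\in K_j}\delta_\ka$. We claim that there is a measure $\rho$, the same for all $q_i$, such that for large $M$
\begin{equation}
\int\ka^{-1}\,d\Big|M^{-1}\sum_j\rho_j-\rho\Big|\le\ell^{0.96}.\label{tv}
\end{equation}

Let $n_j(\lambda)$ count the Dirichlet eigenvalues $\le\lambda$ of $L_q$ on $jT+2S+[1,\ell-1]$. By Dirichlet decoupling, $L_{f_j}$ has $n_j(\lambda+r^2-c_j)+O(ar)$ eigenvalues $\le\lambda$, for $\lambda<0$. Each eigenvalue $\lambda_h$ has a derivative $w_h\in[0,1]$ with respect to $c_j$, namely the integral of $\chi$ against the squared eigenfunction.

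For $g\in C[-4r^2,0]$, the sum $\sum_h\int_{\lambda_h}^0g$ is the integral of $g$ against the counting function. It is Lipschitz in $c_j$, with derivative $-\sum w_hg(\lambda_h)$. Integration by parts in $c_j$ therefore gives
\begin{equation*}
\mathbb E\sum_hw_hg(\lambda_h)=\int_{-4r^2}^0gD_j\,d\lambda+O(ar^3\|g\|_\infty),\qquad D_j(\lambda)=(\phi'*n_j)(\lambda+r^2).
\end{equation*}
Here $0\le D_j\le C\ell r$. The total mass $(\phi*n_j)(r^2)$ equals the expected number of eigenvalues up to $O(ar)$. Taking $g=1$ shows $\mathbb E\sum(1-w_h)=O(ar^3)$. Hence the expected eigenvalue distribution of $L_{f_j}$ is $D_jd\lambda$, up to $O(ar^3)$ in total variation.

Dirichlet decoupling on $[0,MT]$ shows $M^{-1}\sum n_j=T\N+O(Sr)$, uniformly for $\lambda\le2r^2$, when $M$ is large. By Lemma \ref{l4}, the rejected wells carry expected mass $O(\ell^{0.9}r)$ per cell. Thus, before the multiplication by $e^{t_j}$, the average distribution is within $O(\ell^{0.9}r^3)$ in total variation of
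\begin{equation*}
T(\phi'*\N)(\lambda+r^2)\,d\lambda,\qquad\lambda=-\ka^2,\quad\ka\ge\ka_0.
\end{equation*}
With the weight $\ka^{-1}$, the range $\ka\ge\ell^{-0.05}$ contributes $O(\ell^{0.95}r^3)$. On $[\ka_0,\ell^{-0.05}]$ each of the two measures has weighted mass $O(\ell^{0.95}r+ar^3/\ka_0)$, since $|d\lambda|=2\ka\,d\ka$. Applying the random factor $e^{t_j}$ to both measures does not increase the weighted distance, and (\ref{tv}) follows. Owing to this factor, $\rho_j$ has density at most $\ell^5$ with respect to $d\log\ka$.\smallskip

\emph{Step 2. Separation.} The density bound gives $\mathbb Ee^{Y(\ka,K_j)/4}\le\ell^6$ for every fixed $\ka$. Set $H=100\log\ell$. Condition on the block $\tau_j$ and take $\ka\in K_j$. By independence and Markov's inequality, the inequality in (C.1) fails for a given $d$ with probability at most $\ell^{12d-25d}$. Call the block \emph{irregular} if it fails for some $\ka\in K_j$ and some $d$. This event has probability at most $\ell^{-11}$.\smallskip

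\emph{Step 3. The common set.} Divide the $\log\ka$-axis, starting from $\log\ka_0$, into intervals $I$ of length $\eta<\ell^{-6}$. For fixed $\ell$ the wells form a precompact family in the uniform norm, and their eigenvalues are simple. So the levels of an admissible well are uniformly separated. We can therefore choose $\eta$, independently of $M$, with two properties. No block has two levels in one interval. Moving each level within its interval changes $\log\tau_j$ by at most $1/\ell$ on the cell, and each $x_\ka^*$ by at most $1$.

Let $n_{i,I}$ be the number of levels in $I$ among the blocks of $q_i$, and set $n_I=\max_in_{i,I}$. Let $\ka_I$ be the left end of $I$. By (\ref{tv}), the law of large numbers and Markov's inequality, for large $M$ there is an outcome in which, for every $i$,
\begin{equation}
n_I\le2M\ell^5\eta,\qquad\sum_I(n_I-n_{i,I})/\ka_I\le CM\ell^{0.96},\label{cnt}
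\end{equation}
at most $2M\ell^{-0.1}$ wells are rejected, and at most $M\ell^{-10}$ blocks are irregular. Fix this outcome and make the irregular blocks empty.

For an integer $h=\sum\epsilon_l2^l$ with binary digits $\epsilon_l$ set $\gamma(h)=\sum2\epsilon_l3^{-l-1}$. Then
\begin{equation*}
|\gamma(h)-\gamma(h')|\ge3^{-1-v(h-h')}.
\end{equation*}
Define the $h$-th point of $I$ by $\log\ka=\log\ka_I+\eta(1+\gamma(h))/3$. Let $K$ consist of these points for all $I$ and $0\le h<n_I$. For each $q_i$, go through its blocks from left to right, and replace each level by the first unused point of its interval.

The logarithmic distance of two levels in different intervals shrinks by at most a factor $3$. For two levels in the same interval it shrinks by at most $3^{2+v(h-h')}$. In the latter case, blocks at distance at most $d$ receive distinct indices with $|h-h'|\le d$. So (C.1) holds with $H+C$ in place of $H$, and (C.2) holds because $\ka_0S=\ell^{0.3}$. We have obtained a chain with $\xi_j=jT$, whose join $\tau^\sharp$ is confined in $[0,MT]$.\smallskip

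\emph{Step 4. The unused levels.} Let $K^\flat$ be the set of points of $K$ not used for $q_i$. By (\ref{cnt}), $\sum_{K^\flat}1/\ka'\le CM\ell^{0.96}$. Take $\ka\in K^\flat$. If $\ka'$ is at logarithmic distance at least $\ell^{-6}$ from $\ka$, then $G(\ka,\ka')/\ka\le C(\log\ell)/\ka'$. The unused indices in each interval are consecutive, so the remaining $\ka'$ contribute to $G(\ka,K^\flat)$ at most
\begin{equation*}
CM\ell^5\eta\sum_{1\le j\le2\ell^{-6}/\eta}\log\frac1{j\eta}\le CM\ell^{-1}\log\ell.
\end{equation*}
Hence $G(\ka,K^\flat)/2\ka\le M\ell^{0.97}$.

Let $\tau^\flat$ have level set $K^\flat$ and all positions equal to $MT+2\sqrt M$. Set $X=MT+2\sqrt M+M\ell^{0.97}$. For fixed $\ell$ we have $\#K=O(M)$, and $G=O(\log M)$ on pairs of points of $K$. Thus $\tau^\sharp$, $\tau^\flat$ form a chain with margin $\sqrt M$. Let $u_i$ be its join. It has level set $K$ and is confined in $[0,X]$.

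Apply Lemma \ref{l2} twice, together with (\ref{lun}), (\ref{lk}) and Lemma \ref{l4}. For each retained block we get $u_i+r^2-q_i=c_j+o(1)$ in $C^m$ on $jT+2S+[1,\ell-1]$, as $\ell\to\infty$. These intervals cover $[0,X]$ up to a proportion $O(\ell^{-0.03})$. On the rest, the integrand of (\ref{app}) is $O(r^{m(m+2)})$ by (\ref{lun}). Now (\ref{par}) gives (\ref{app}).
\end{proof}

\section{Theta functions with thin bands}

We first recall the formula of Its--Matveev in a form parallel to (\ref{tau}). Let $\K\subset(0,\infty)$ be finite, and let $I_\ka=[\ka-w_\ka,\ka+w_\ka]$, $\ka\in\K$, be disjoint intervals in $(0,\infty)$. Set
\begin{equation*}
\Sigma=[0,\infty)\cup\{-s^2;\ s\in\textstyle\bigcup I_\ka\}.
\end{equation*}
The kernel $G$ is twice the Green function of the right half plane. Let $\langle\mu,\mu'\rangle=\iint G\,d\mu\,d\mu'$ be the corresponding energy. Let $\mu_\ka$ be the signed measure on $\bigcup I_{\ka'}$ which has mass $\delta_{\ka\ka'}$ and constant potential on each $I_{\ka'}$. These potentials are, up to a factor, the real parts of the abelian integrals of the first kind normalized on cycles around the bands. Define
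\begin{gather}
B_{\ka\ka'}=\langle\mu_\ka,\mu_{\ka'}\rangle,\qquad U_\ka=\int2s\,\mu_\ka(ds),\qquad\nu=B^{-1}U,\notag\\
\Theta_y(x)=\sum_{n\in\Z^\K}\exp\Big(-\tfrac12n\cdot Bn+n\cdot(xU+y)\Big),\qquad y\in\R^\K.\label{theta}
\end{gather}
We use two known results.\medskip\newline
(F.1) (\cite{im,dmn}) For a constant $c_\Sigma$, the finite-gap potentials with spectrum $\Sigma$ are the functions $c_\Sigma-2(\log\Theta_y)''$. They have the form $F_\Sigma(\nu x+B^{-1}y)$, where $F_\Sigma$ is real analytic on $\R^\K/\Z^\K$, jointly with the end points of $\Sigma$. The KdV flow translates the argument by $t\omega$, where $\omega$ depends only on $\Sigma$.\smallskip\newline
(F.2) (\cite{bi}) Let $\bar p$ be the mean value of the potential. The map from the $2g+1$ end points of a $g$-gap spectrum to $(\nu,\omega,\bar p)\in\R^{2g+1}$ has non-vanishing Jacobian.\medskip

The next lemma produces spectra with prescribed frequencies. In it $N\to\infty$, the constants are independent of $N$, and $\simeq$ denotes equality up to $O(e^{-cN})$.

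\begin{lemma}\label{l5}
Suppose $\K$ lies in a fixed compact subset of $(0,\infty)$ and has mutual distances at least $N^{-C}$. Let numbers $0<\nu_\ka\le1/N$ satisfy
\begin{equation}
2\ka-\sum_{\ka'\ne\ka}G(\ka,\ka')\nu_{\ka'}\ge c_0>0\qquad(\ka\in\K).\label{free}
\end{equation}
Then for large $N$ there are widths $w_\ka=O(e^{-cN})$ such that $B\nu=U$ and
\begin{equation*}
B_{\ka\ka}\ge c/\nu_\ka,\qquad U_\ka\simeq2\ka,\qquad B_{\ka\ka'}\simeq G(\ka,\ka')\quad(\ka\ne\ka').
\end{equation*}
\end{lemma}

\begin{proof}
Suppose first only that $w=\max w_\ka=O(e^{-cN})$. Let $\mu_\ka^0$ be the arcsine distribution on $I_\ka$. The measure $\zeta_\ka=\mu^0_\ka-\mu_\ka$ has mass zero on each interval, so it is orthogonal to all $\mu_{\ka'}$.

Let $F$ have Lipschitz constant $N^C$ on each interval. Subtract a constant on each $I_{\ka'}$, and extend the result by a cut-off to the disc of radius $2w_{\ka'}$. The Schwarz inequality for the Dirichlet integral gives $|\int Fd\zeta_\ka|\le N^Cw\|\zeta_\ka\|$. Taking for $F$ the potential of $\mu_\ka^0$ shows $\|\zeta_\ka\|\simeq0$, and taking $F=2s$ then shows $U_\ka\simeq2\ka$. Since $B_{\ka\ka'}=\langle\mu^0_\ka,\mu^0_{\ka'}\rangle-\langle\zeta_\ka,\zeta_{\ka'}\rangle$, we obtain
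\begin{equation*}
B_{\ka\ka'}\simeq G(\ka,\ka'),\qquad B_{\ka\ka}\simeq b_\ka:=2\log(4\ka/w_\ka).
\end{equation*}

Write the left side of (\ref{free}) as $\nu_\ka b^0_\ka$. On the box $b_\ka\in[b_\ka^0/2,2b^0_\ka]$ the widths are exponentially small. There the equation $B\nu=U$ reads $b_\ka=b^0_\ka+\epsilon_\ka(b)/\nu_\ka$, with continuous $\epsilon_\ka\simeq0$. The right side maps the box into itself, and Brouwer's theorem gives a solution.
\end{proof}

A soliton of level $\ka'$ shifts a soliton of level $\ka$ by $G(\ka,\ka')/2\ka$. A periodic train of them produces a linear drift and a multiple of the sawtooth
\begin{equation*}
\sigma(t)=\lfloor t+\tfrac12\rfloor-t.
\end{equation*}
The drift is absorbed by the equation $B\nu=U$. The sawteeth can produce any prescribed displacement.

\begin{lemma}\label{l6}
Let $\mathcal C\subset[\ka_0,\infty)$ be compact, let $\Phi$ be real and continuous on $\mathcal C\times\T^d$, and let $\eta>0$. Let $\mathcal P\subset\Z^d\setminus\{0\}$ contain one of $\pm l$ for each $l\ne0$. Then there are a finite set $K_*\subset(0,\ka_0/2]$, and $l_{\ka'}\in\mathcal P$, $\varphi_{\ka'}\in\R$ for $\ka'\in K_*$, such that on $\mathcal C\times\T^d$
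\begin{equation*}
\Big|\Phi(\ka,\vartheta)-\int_{\T^d}\Phi(\ka,\cdot)-\sum_{\ka'\in K_*}\frac{G(\ka,\ka')}{2\ka}\sigma(l_{\ka'}\cdot\vartheta+\varphi_{\ka'})\Big|<\eta.
\end{equation*}
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem we may replace $\Phi-\int\Phi$ by a finite sum $\sum_{j=1}^A\sum_{l}\ka^{-2j}F_{jl}(l\cdot\vartheta)$. Here $l\in\mathcal P$, and $F_{jl}$ is smooth, $1$-periodic and of mean zero. We have
\begin{equation}
\frac{G(\ka,\ka')}{2\ka}=2\sum_{j\ge1}\frac{\ka'^{\,2j-1}}{2j-1}\ka^{-2j},\qquad\ka'<\ka.\label{ser}
\end{equation}
Inverting a Vandermonde matrix, we can write each $\ka^{-2j}$, $j\le A$, as a combination of the functions (\ref{ser}) with $\ka'=\epsilon,2\epsilon,\dots,A\epsilon$, up to an error $O(\epsilon^2)$. So it is enough to treat a sum of terms $(G(\ka,j\epsilon)/2\ka)F(l\cdot\vartheta)$, whose number does not depend on $\epsilon$.

For an integer $P>\max|F'|$, the periodic function $\lfloor Pt+F(t)\rfloor-Pt$ has slope $-P$ and $P$ unit jumps per period. Up to a constant it is a sum of $P$ translates of $\sigma$. This sum has mean zero, so it differs from $F$ by at most $1$. Since $G(\ka,j\epsilon)=O(\epsilon)$, the total error is $O(\epsilon)$. Fix a small $\epsilon$, and perturb the repeated levels slightly to make them distinct.
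\end{proof}

\section{Construction of the finite-gap potentials}

\begin{proposition}\label{p2}
Suppose $q_1,\dots,q_J\in\A(\M)$ have the same integrated density of states. For any $m$ and $\varepsilon\in(0,1)$ there are finite-gap potentials $p_1,\dots,p_J$ with one spectrum, all of whose frequencies $\nu_\ka$ belong to $\M$, such that $\|p_i-q_i\|_m\le C_m\varepsilon$.
\end{proposition}

The proof occupies this section. Choose a rationally independent $\alpha\in\M^d$ and $\varepsilon_1>0$ such that
\begin{equation}
\mathrm{dist}(\alpha x,\Z^d)<\varepsilon_1\quad\Longrightarrow\quad\|q_i(x+\cdot)-q_i\|_{C^m(\R)}<\varepsilon\ \text{ for all }i.\label{ap}
\end{equation}
This is possible because the $q_i$ are $C^m$-limits of trigonometric polynomials. Divide $\T^d$ into $2^b$ cubes of diameter less than $\varepsilon_1/2$. By minimality there are $D$ and a step function $h:\T^d\to[0,D]$ such that
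\begin{equation}
\mathrm{dist}(\theta+\alpha h(\theta),\Z^d)<\varepsilon_1/2.\label{h}
\end{equation}

Take $r$, $\ka_0$, $X$, $K$, $u_i$ from Proposition \ref{p1} with $X$ large. Set $S=\sqrt X$ and $T_0=X+D+5S$. Change $h$ on a set $Z_0$ of measure at most $2^{-b-1}/X$ so that it becomes continuous, with values still in $[0,D]$. The last parameter $N$ tends to infinity through powers of $2$, with $X$ fixed.

\subsection{Levels and frequencies}

The set of $\Lambda$ for which $\Lambda\alpha$ lies in a given open neighborhood of $0\in\T^d$ is open and relatively dense, and $\M$ is dense. So we can choose $\Lambda=\Lambda_N$ and $z=z_N\in\Z^d$ such that, with $\beta=\alpha-z/\Lambda$,
\begin{equation}
1/\Lambda\in\M,\qquad T:=\Lambda/N\to T_0,\qquad\Lambda\beta\to0.\label{Lam}
\end{equation}
Excluding finitely many $\Lambda$, we can also arrange $l\cdot\beta\ne0$ for $l\in\Z^d$, $0<|l|\le N$. Along a subsequence each $l\cdot\beta$ has eventually a constant sign. Let $\mathcal P$ be the set of $l$ for which this sign is positive.

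Each copy of $u_i$ will receive slightly different levels. Since $\#K\le C_0X$, for $j\ge0$ we can choose $\eta_j\in[X^{-4j-4},2X^{-4j-4}]$ at distance at least $10X^{-4j-8}$ from all numbers $\log(\ka/\ka')$, $\ka,\ka'\in K$. To a binary word $(\epsilon_j)_{j\ge0}$ associate the set $e^tK$, where $t=\sum\epsilon_j\eta_j$. Then
\begin{equation}
\begin{array}{l}
\text{if two words first differ at place }j,\text{ their sets are at}\\
\text{logarithmic distance at least }X^{-4j-8}.
\end{array}\label{sep}
\end{equation}

Let $\mathcal C$ be the union of all these sets, which is compact. Label the cubes by the first $b$ digits of a word. By (\ref{sep}), the center $\theta(\ka)$ of the cube belonging to $\ka\in\mathcal C$ is well defined and locally constant in $\ka$. Apply Lemma \ref{l6} to
\begin{equation*}
\Phi(\ka,\vartheta)=h(\theta(\ka)+\vartheta),\qquad\eta=X^{-3}.
\end{equation*}
This gives $K_*$, $l_\ka$, $\varphi_\ka$, all independent of $N$.

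Let $Z$ be the set of $\vartheta$ such that either $\theta+\vartheta\in Z_0$ for the center $\theta$ of some cube, or $|\sigma(l_\ka\cdot\vartheta+\varphi_\ka)|>1/2-\delta$ for some $\ka\in K_*$. Fix $\delta>0$ so that $Z$ has measure at most $1/X$. Set $\vartheta_j=\vartheta_0+jT\beta$, and call $j$ \emph{good} if $\vartheta_j\notin Z$. By the ergodic theorem we can choose $\vartheta_0$, depending on $N$, so that the good $j\ge0$ have density at least $1-1/X$.

The point
\begin{equation}
\alpha(jT+2S)-\vartheta_j=jz/N+2S\alpha-\vartheta_0\in\T^d\label{pt}
\end{equation}
is $N$-periodic in $j$. Give the cell $[jT,(j+1)T]$ the word consisting of the label of the cube containing (\ref{pt}), followed by the binary digits of $j$ mod $N$, lowest first. Let $\theta_j$ be the center of this cube and $K_j=e^{t_j}K$ the set belonging to the word. Define
\begin{equation*}
a_j=jT+2S+h(\theta_j+\vartheta_j).
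\end{equation*}
This is the place where we want a copy of $u_i$. Indeed, (\ref{h}) gives
\begin{equation}
\mathrm{dist}(\alpha a_j,\Z^d)<\varepsilon_1\qquad\text{for good }j.\label{aj}
\end{equation}

For $j\not\equiv j'$ mod $N$ the two words differ at a place not later than $b+v(j-j')$. By (\ref{sep}), any $N$ consecutive sets $K_j$ therefore satisfy (C.1) with $H=C(b+2)\log X$, where $C$ is absolute. They satisfy (C.2), since $X$ is large. Set
\begin{equation*}
\K=K_0\cup\dots\cup K_{N-1}\cup K_*,\qquad
\nu_\ka=\left\{\begin{array}{ll}1/\Lambda&\text{if }\ka\notin K_*,\\ l_\ka\cdot\beta&\text{if }\ka\in K_*.\end{array}\right.
\end{equation*}
All $\nu_\ka$ belong to $\M$, and $0<\nu_\ka\le1/N$ for large $N$. Until the last paragraph of this section, constants may depend on $X$. The mutual distances in $\K$ are at least $N^{-C}$.

We verify (\ref{free}). The set $K_*$ contributes $o(1)$ to the sum. For $\ka\notin K_*$, Lemma \ref{l1}, (C.1), (C.2) and the confinement of $u_i$ give
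\begin{equation*}
\sum_{j=0}^{N-1}G(\ka,K_j)\le2\ka N(X+S).
\end{equation*}
The same bound holds for $\ka=\ka_0/2$, where $Y\le2\log3$. It then holds for $\ka\in K_*$, because $G(\ka,\ka')/\ka$ increases in $\ka<\ka'$. Since $X+S<T_0$, (\ref{free}) follows. Let $\Sigma$, $B$, $U$ be given by Lemma \ref{l5}. They do not depend on $i$.

\subsection{Choice of the phases}

Fix $i$, and let $\tau$ and $x_\ka$, $\ka\in K$, be the tau-function and the positions of $u_i$. We define the index $n(j)$ which will dominate (\ref{theta}) at $x=jT$:
\begin{equation*}
n_\ka(j)=\left\{\begin{array}{ll}\lceil(j-j_0)/N\rceil&\text{if }\ka\in K_{j_0},\ 0\le j_0<N,\smallskip\\
\lfloor jT\nu_\ka+\varphi'_\ka+\frac12\rfloor&\text{if }\ka\in K_*.\end{array}\right.
\end{equation*}
Here $\varphi'_\ka\in[0,1)$ is $l_\ka\cdot\vartheta_0+\varphi_\ka$ modulo $1$. The vector $f(j)=n(j)-jT\nu$ has bounded components. Those outside $K_*$ are $N$-periodic in $j$, and
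\begin{equation}
f_\ka(j)=\varphi'_\ka+\sigma(l_\ka\cdot\vartheta_j+\varphi_\ka)\qquad(\ka\in K_*).\label{f}
\end{equation}

Set $E^\pm_\ka(j)=\frac12B_{\ka\ka}\pm(Bf(j)-y)_\ka$. Because $B\nu=U$, the ratio of the terms of $n(j)+e$ and $n(j)$ in $\Theta_y(x)$ is $\exp((x-jT)e\cdot U-\mathcal E(e))$, where
\begin{equation}
\mathcal E(e)=\sum_\ka\Big(|e_\ka|E_\ka^{\mathrm{sgn}\,e_\ka}(j)+\tfrac12B_{\ka\ka}(e_\ka^2-|e_\ka|)\Big)+\sum_{\ka<\ka'}B_{\ka\ka'}e_\ka e_{\ka'}.\label{E}
\end{equation}

For $\ka\in K_*$ take $y_\ka=B_{\ka\ka}\varphi'_\ka$. By (\ref{Lam}), $B_{\ka\ka}/N\to\infty$. Hence
\begin{equation}
E^\pm_\ka(j)\ge\delta B_{\ka\ka}-CN\ge N\qquad(\ka\in K_*,\ j\text{ good}).\label{Es}
\end{equation}

For $\ka\in K_j$, (\ref{f}) gives
\begin{equation*}
E^+_\ka(j)\simeq\mathrm{const}_\ka-y_\ka+\sum_{\ka'\in K_*}G(\ka,\ka')\sigma(l_{\ka'}\cdot\vartheta_j+\varphi_{\ka'}),
\end{equation*}
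with the same constant for all $j$ in one residue class mod $N$. Define $x_\ka(j)=jT+E^+_\ka(j)/2\ka$. By Lemma \ref{l6} we can choose $y_\ka$ so that
\begin{equation}
|x_\ka(j)-a_j-x_{\ka^0}|\le2X^{-3}\qquad\text{for all }j\in\Z,\ \ka=e^{t_j}\ka^0\in K_j.\label{pos}
\end{equation}
This fixes $y$. Let $\tau_j$ be the multi-soliton with level set $K_j$ and positions $x_\ka(j)$. It is confined in $[jT+S,(j+1)T-S]$, so any $N$ consecutive $\tau_j$ form a chain.

\subsection{Reduction to a chain}

Let $j$ be good. By (\ref{Lam}), the components of $n(j')$ in $K_*$ are constant for $|j'-j|\le N$. In this range $Bf(j'+1)-Bf(j')=B1_{K_{j'}}-TU$. Thus for $\ka\notin K_*$
\begin{equation*}
\begin{array}{ll}
E^\pm_\ka(j'+1)-E^\pm_\ka(j')\simeq\pm\big(G(\ka,K_{j'})-2\ka T\big)&\text{if }\ka\notin K_{j'},\smallskip\\
E^-_\ka(j'+1)\simeq2\ka T-G(\ka,K_{j'})-E^+_\ka(j')&\text{if }\ka\in K_{j'}.
\end{array}
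\end{equation*}
Consequently $E^+_\ka(j)$ agrees, up to $O(e^{-cN})$, with the energy (\ref{en}) at $\xi_j=jT$ of $\ka$ as a level of the nearest block on the right which contains it. The same holds for $E^-_\ka(j)$ and the nearest such block on the left. Let $d^\pm_\ka\le N$ be the corresponding distances. Then (\ref{enb}) gives
\begin{equation}
E^\pm_\ka(j)\ge\ka_0Sd^\pm_\ka.\label{Eb}
\end{equation}

The function $2\log\coth(|t|/2)$ is convex and decreases to $0$ for $t>0$. Replace it by its tangent for $|t|$ below the smallest logarithmic distance in $\K$. The result is positive definite by P\'olya's criterion, and is $O(\log N)$ at $0$. Hence the last sum in (\ref{E}) is at least $-C\log N\sum e_\ka^2$. Since $B_{\ka\ka}\ge cN$, for $x$ in the $j$-th cell the ratio of terms is at most
\begin{equation*}
\prod_\ka\exp\Big(-|e_\ka|\big(E_\ka^{\mathrm{sgn}\,e_\ka}(j)-C\log N\big)-cN(e_\ka^2-|e_\ka|)\Big).
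\end{equation*}

For each sign, at most $\#K$ levels have a given distance. So by (\ref{Es}) and (\ref{Eb}) the sum of this product over all $e$ is at most $\exp(C\log^2N)$. Now consider the $e$ which have a non-zero component $e_\ka$ with $\ka\in K_*$, or $|e_\ka|\ge2$, or $d_\ka^{\mathrm{sgn}\,e_\ka}>\sqrt N$. The factors belonging to such components sum to $O(e^{-c\sqrt N})$. These $e$ therefore contribute $o(1)$ in total.

The remaining $e$ correspond exactly to the configurations of the chain formed by the $\lfloor\sqrt N\rfloor$ blocks on each side of $jT$. Comparing (\ref{E}) with (\ref{rat}), we see that their terms agree with those of the join up to a factor $1+o(1)$. In both sums the term $e=0$ equals $1$. Lemma \ref{l2} now shows, for large $N$ and on every good cell,
\begin{equation}
|\log\Theta_y-\log\tau_j-\text{(an affine function)}|\le2e^{-\ka_0S/2}.\label{fin}
\end{equation}

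Fix such an $N$ and set $p_i=r^2-2(\log\Theta_y)''$. From now on the constants are independent of $X$. By (\ref{tau}), (\ref{pos}) and $t_j\le3X^{-4}$, we have $\log\tau_j(x)-\log\tau(x-a_j)=O(X^{-2})$ on the cell. By (F.1) and (\ref{lun}), the derivatives of $\log\Theta_y$ of order $k\ge3$ are $O(r^k)$. Hence (\ref{fin}) and (\ref{lk}) give
\begin{equation*}
p_i(x)=r^2+u_i(x-a_j)+O(X^{-1})\qquad\text{in }C^m\text{ on every good cell}.
\end{equation*}
In particular $c_\Sigma=O(r^2)$, so $\|p_i\|_{C^m(\R)}$ is bounded independently of $X$. The intervals $[a_j,a_j+X]$ with good $j$ cover $(0,\infty)$ up to a set of density $O(X^{-1/2})$. On them we use (\ref{app}), (\ref{ap}) and (\ref{aj}), and obtain $\|p_i-q_i\|_m\le C_m\varepsilon$ for large $X$. All $p_i$ have the spectrum $\Sigma+r^2-c_\Sigma$, which proves Proposition \ref{p2}. $\blacksquare$

\section{Proof of Theorems}

Theorem \ref{t1} is Proposition \ref{p2} with $J=1$.\medskip

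\emph{Proof of Theorem \ref{t2}.} Assume (i), and take $p_1,\dots,p_J$ from Proposition \ref{p2}. By (F.2) we can move the end points of their spectrum arbitrarily little, keeping $\nu$ fixed, so that $\omega$ becomes rationally independent. By (F.1), the potentials with the same phases on the new torus belong to $\A(\M)$ and are close to the $p_i$ in $C^m(\R)$. By Kronecker's theorem every forward orbit of the KdV flow is dense in this torus, which gives (ii).

Conversely, all potentials on a finite-gap torus have the same integrated density of states. So (ii) and Lemma \ref{l7} in the Appendix give (i). $\blacksquare$\medskip

\emph{Proof of Corollary \ref{c1}.} Let $q(t)$ be a smooth solution and $p(t)$ a finite-gap solution. Their difference $w=p-q$ satisfies $\partial_tw=6(qw)'+6ww'-w'''$. Denoting mean values by $\mathsf M$, we get
\begin{equation*}
\partial_t\mathsf M(w^2)=6\mathsf M(q'w^2).
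\end{equation*}
The right side is at most $6\|q'\|_\infty\mathsf M(w^2)$ in modulus, and no bound on $p$ is needed. Theorem \ref{t1} and Gronwall's inequality complete the proof. $\blacksquare$\medskip

\emph{Proof of Theorem \ref{t3}.} The function $\N_q$ is constant along smooth solutions, by \cite{jm} or by Corollary \ref{c1} and Lemma \ref{l7}. This gives one direction. Conversely, let $F$ be conserved and $\N_{q_1}=\N_{q_2}$. Theorem \ref{t2} gives finite-gap solutions $p_n$ and times $t_n$ such that $p_n(0)\to q_1$ and $p_n(t_n)\to q_2$ in the mean topology. Since $F(p_n(0))=F(p_n(t_n))$, continuity gives $F(q_1)=F(q_2)$. $\blacksquare$

\section{Appendix}

\begin{lemma}\label{l7}
If $p_n,q\in\A(\M)$ and $\mathsf M|p_n-q|\to0$, then $\N_{p_n}\to\N_q$ pointwise.
\end{lemma}

\begin{proof}
Fix $\lambda$ and suppose $\mathsf M|p-q|\le\eta^2$ with $\eta$ small. Call an interval $[j,j+1]$ bad if the integral of $|p-q|$ over it exceeds $\eta$. The bad intervals have upper density at most $\eta$. Dirichlet conditions at their end points change the number of eigenvalues per unit length by $O(\eta)$.

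By the Bargmann bound, a bad interval carries at most $\int|p-\lambda|$ Dirichlet eigenvalues $\le\lambda$ of $L_p$. This gives $O(\eta)$ per unit length in total, and the same holds for $L_q$. On a unit interval $\sup y^2\le\int(y'^2+2y^2)$. So on the complement of the bad intervals $|p-q|\le\eta(L_q+\|q\|_\infty+2)$ as quadratic forms. The min-max principle yields
\begin{equation*}
\N_q(\lambda-C\eta)-C\eta\le\N_p(\lambda)\le\N_q(\lambda+C\eta)+C\eta,
\end{equation*}
where $C$ depends only on $q$ and $\lambda$. The continuity of $\N_q$ completes the proof.
\end{proof}

\end{document}
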